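\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\real}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\step}[1]{\smallskip\noindent\textbf{#1}}

\begin{document}

\title{\bf Classification of nonnegative solutions for a degenerate diffusion equation with gradient absorption}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
All nonnegative solutions to
$$
\partial_t u-\Delta_p u+|\nabla u|^q=0 \quad\hbox{in } (0,\infty)\times\real^N
$$
are classified when $p>2$ and $p-1<q<p-N/(N+1)$. They are in one-to-one correspondence with the pairs $(\cS,\mu)$, where $\cS\ne\real^N$ is an arbitrary closed set, on which the solution is very singular at $t=0$, and $\mu$ is an arbitrary nonnegative Radon measure on its complement. No growth condition is imposed near $\cS$ or at infinity. As a consequence, all nonnegative forward self-similar solutions and their basins of attraction are identified.
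\end{abstract}

\noindent{\bf AMS Subject Classification:} 35K65, 35K92, 35A02, 35B40, 35C06.

\medskip

\noindent{\bf Keywords:} Initial trace, very singular solution, gradient absorption, $p$-Laplacian, uniqueness, self-similar solutions.

\section{Introduction}

In the diffusion equation with gradient absorption
\begin{equation}\label{eq}
\partial_t u-\Delta_p u+|\nabla u|^q=0,\qquad (t,x)\in Q_\infty:=(0,\infty)\times\real^N,
\end{equation}
the absorption may be strong enough to turn an infinite initial mass into a finite one instantaneously. The basic example is a \emph{very singular solution} in the sense of Brezis, Peletier, and Terman \cite{BPT}, which vanishes at $t=0$ away from the origin and has infinite initial mass at the origin. For $2N/(N+1)<p<2$ and $p/2<q<q_*:=p-N/(N+1)$, Iagar and Lauren\c{c}ot \cite{IL13} prove that \eqref{eq} has exactly one radial self-similar solution of this kind. They show in \cite{IL14} that it is the only very singular solution and that it attracts the solutions with rapidly decaying data. For $p=2$ see \cite{BKL04}, and for self-similar singular solutions with $p>2$ see \cite{Shi}.

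One may equally put an infinite mass on any closed set, and any measure outside it. The general question behind these works is whether such data determine a solution, and whether all nonnegative solutions arise in this way. It was answered by Marcus and V\'eron \cite{MV99} for $\partial_tu-\Delta u+u^q=0$ with $1<q<1+2/N$, and by Chasseigne and V\'azquez \cite{CV02} for the fast diffusion equation. For $\partial_tu-\Delta_pu+u^q=0$, initial traces and solutions with a given trace are constructed in \cite{BCV02}. For \eqref{eq} with $p=2$ and $1<q<q_*$, bounded measures are treated in \cite{BL99}, and Bidaut-V\'eron and Dao \cite{BVD15} construct a minimal solution for a general trace. When $p\neq2$, the uniqueness results for \eqref{eq} with singular data that we know of concern a single singular point. Even for bounded measures, the well-posedness theorem of \cite{IL14} is conditional on uniqueness for
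\begin{equation}\label{pure}
\partial_tz-\Delta_pz=0 .
\end{equation}

In this paper we answer the question completely in the degenerate range
\begin{equation}\label{exp}
p>2,\qquad p-1<q<q_*=p-\frac{N}{N+1}.
\end{equation}
By a \emph{solution} we mean a nonnegative function $u\in C(Q_\infty)$ with $\nabla u\in L^p_{loc}(Q_\infty)$ which satisfies \eqref{eq} in the sense of distributions. Nothing is assumed as $t\to0$ or $|x|\to\infty$.

A \emph{trace} is a pair $(\cS,\mu)$, where $\cS\subset\real^N$ is closed and $\mu$ is a nonnegative Radon measure on $\real^N\setminus\cS$. It is \emph{proper} if $\cS\ne\real^N$. We identify it with the Borel measure $\nu$ given by $\nu(E)=\infty$ if $E\cap\cS\ne\emptyset$ and $\nu(E)=\mu(E)$ otherwise. We write $\nu_n\to\nu$ if
\begin{equation}\label{conv}
\int\varphi\,d\nu_n\longrightarrow\int\varphi\,d\mu\qquad\hbox{and}\qquad \nu_n(O)\longrightarrow\infty
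\end{equation}
for every nonnegative $\varphi\in C_c(\real^N\setminus\cS)$ and every open set $O$ meeting $\cS$. A solution $u$ has \emph{initial trace} $\nu$ if $u(t,x)\,dx\to\nu$ as $t\to0$.

\begin{theorem}\label{th:main}
Let $N\ge1$ and let $p$ and $q$ satisfy \eqref{exp}.
\begin{itemize}
\item[(a)] Every solution $u$ has an initial trace $\nu_u$, and it is proper.
\item[(b)] If $u$ and $v$ are solutions and $\nu_u\le\nu_v$, then $u\le v$ in $Q_\infty$.
\item[(c)] Every proper trace is the initial trace of exactly one solution.
\item[(d)] A sequence of solutions $u_n$ converges to a solution $u$ locally uniformly in $Q_\infty$ if and only if $\nu_{u_n}\to\nu_u$.
\end{itemize}
\end{theorem}

The trace $(\{0\},0)$ gives the very singular solution, which is radial and self-similar because it is unique. More generally, set
$$
\alpha:=\frac{p-q}{2q-p},\qquad \beta:=\frac{q-p+1}{2q-p},\qquad \gamma:=\frac\alpha\beta>N .
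$$
If $u$ is a solution with initial trace $\nu$ and $R>0$, then
\begin{equation}\label{scale}
u^R(t,x):=R^\gamma u(R^{1/\beta}t,Rx)
\end{equation}
is a solution with initial trace $\nu^R(E):=R^{\gamma-N}\nu(RE)$.

\begin{corollary}\label{cor}
Assume \eqref{exp}.
\begin{itemize}
\item[(a)] The nonzero solutions of the form $t^{-\alpha}f(xt^{-\beta})$, radial or not, are exactly those for which $\cS\ne\real^N$ is a closed cone with vertex $0$ and, in polar coordinates, $d\mu=r^{N-1-\gamma}\,dr\,d\omega$ for a nonnegative Radon measure $\omega$ on $\mathbb{S}^{N-1}\setminus\cS$.
\item[(b)] For any solution $u$, the function $y\mapsto t^\alpha u(t,t^\beta y)$ converges locally uniformly as $t\to\infty$ if and only if $\nu_u^R$ converges to a proper trace as $R\to\infty$. The limit is then the profile of the self-similar solution with that trace.
\end{itemize}
\end{corollary}

The main point is Theorem~\ref{th:main}(b). Equation \eqref{eq} has no $L^1$-contraction property, the convexity arguments of the semilinear theory do not apply to $\Delta_p$, and no strong comparison principle is available where the gradient vanishes. Moreover, constants are solutions, so there is no universal upper bound.

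We compare $u$ with the B\'enilan--Crandall rescalings \cite{BC81}
\begin{equation}\label{vl}
v_\lambda(t,x):=\lambda v(\lambda^{p-2}t,x),\qquad\lambda>1,
\end{equation}
which solve \eqref{eq} with a weaker absorption. The proof rests on a gap property: if a scale invariant measure of the excess of $u$ over $v_\lambda$ is small, then it is zero. This allows $\lambda$ to be lowered from $\infty$ to $1$.

After the local estimates of Section~\ref{sec:basic}, we show in Section~\ref{sec:reg} that $(u-v_\lambda)_+$ vanishes at $t=0$ outside the singular set, and in Section~\ref{sec:fsp} that it propagates slowly when it is small. This settles the region where $t^\alpha v_\lambda$ is small. The remaining region is handled by doubling the variables in Sections~\ref{sec:rough} and~\ref{sec:uniq}. Existence and stability follow in Section~\ref{sec:ex}. The slow propagation requires $p>2$, and we make no claim for $p\le2$. In particular, the singular range of \cite{IL13} is not covered.

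\section{Nonnegative solutions and their initial traces}

We assume \eqref{exp} throughout and put $q':=q/(q-1)$,
$$
\sigma:=q-p+1,\qquad a:=\frac{N}{q(N+1)-N},\qquad \theta:=\frac{(\alpha-a)(2q-p)}{p}.
$$
The inequality $q<q_*$ is equivalent to $a<\alpha$. The numbers $\sigma$, $p-q=1-\sigma$, and $\theta$ lie in $(0,1)$, and
\begin{equation}\label{ident}
(p-2)\alpha+p\beta=(q-1)\alpha+q\beta=(\gamma+1)\sigma=1 .
\end{equation}
Balls are open, $B_\rho:=B_\rho(0)$, and $\langle x\rangle:=(1+|x|^2)^{1/2}$. The positive constants $c$ and $C$ depend on $N,p,q$ and on the parameters fixed in the statement being proved. With $\cA(\xi):=|\xi|^{p-2}\xi$ and $G:=|\xi|+|\xi'|$ we have
\begin{equation}\label{mono}
(\cA(\xi)-\cA(\xi'))\cdot(\xi-\xi')\ge cG^{p-2}|\xi-\xi'|^2,\qquad |\cA(\xi)-\cA(\xi')|\le CG^{p-2}|\xi-\xi'| .
\end{equation}
Kato's inequality, compactness, comparison in bounded cylinders, and solvability for data in $C_c(\real^N)$ are recalled in the Appendix.

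We shall use De Giorgi's iteration twice, through two standard facts. First, let $r\ge1$, let $w\ge0$ be defined in a bounded cylinder $I\times B$, and set
$$
Y:=\sup_I\int_Bw^r+\int_I\int_Bw^{r-1}|\nabla w|^q .
$$
The Gagliardo--Nirenberg inequality, applied to $w^{(r+q-1)/q}$, gives
\begin{equation}\label{GN}
\int_I\int_Bw^{r_*}\le CY^{1+q/N},\qquad r_*:=r+q-1+\frac{qr}{N},
\end{equation}
where $C$ depends on $r$, on upper bounds for $Y$ and $|I|$, and on a lower bound for the radius of $B$. Second, if $0\le Y_{i+1}\le C^{i+1}KY_i^{1+d}$ with $d>0$, and $KY_0^d$ is small enough in terms of $C$ and $d$, then $Y_i\to0$.

\subsection{Basic properties of solutions}\label{sec:basic}

\begin{lemma}\label{le:loc}
Every solution $u$ has an initial trace $\nu_u$. Given $0<\rho<R$ and $M,T>0$, there is $C$ such that, if $\nu_u(B_R)\le M$, then for $t\in(0,T]$
\begin{equation}\label{loc}
\int_{B_\rho}u(t)\le C,\qquad \sup_{B_\rho}u(t)\le Ct^{-a},\qquad \int_0^t\int_{B_\rho}|\nabla u|^q\le Ct^\theta,
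\end{equation}
and
\begin{equation}\label{att}
\Big|\int u(t)\varphi\,dx-\int\varphi\,d\nu_u\Big|\le C\|\varphi\|_{C^1}t^\theta,\qquad\varphi\in C_c^1(B_\rho).
\end{equation}
\end{lemma}

\begin{proof}
Let $\phi$ be convex and nondecreasing, and $0\le\zeta\in C_c^1(\real^N)$. Testing \eqref{eq} with $\phi'(u)\zeta^{q/\sigma}$ and using Young's inequality, we find
\begin{equation}\label{en}
\frac{d}{dt}\int\phi(u)\zeta^{q/\sigma}+\int\Big(\phi''(u)|\nabla u|^p+\frac{\phi'(u)}2|\nabla u|^q\Big)\zeta^{q/\sigma}\le C\int\phi'(u)|\nabla\zeta|^{q/\sigma}.
\end{equation}
Let $\cS$ be the closed set of points $x$ such that $\int_{B_\rho(x)}u(t)\to\infty$ as $t\to0$ for all $\rho>0$. By \eqref{en} with $\phi(u)=u$, every other point has a neighborhood in which, up to $t=0$, $u(t)$ is bounded in $L^1$ and $|\nabla u|^q$ is integrable. The equation then shows that $u(t)$ converges to a Radon measure on $\real^N\setminus\cS$. So the trace exists.

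Assume $\nu_u(B_R)\le M$ and let $\rho':=(\rho+R)/2$. The same inequality gives
$$
\sup_{(0,T]}\int_{B_{\rho'}}u+\int_0^T\int_{B_{\rho'}}|\nabla u|^q\le C .
$$
Fix $t\le T$ and $k\ge1$. Put $k_i:=(1-2^{-i})k$ and
$$
Q_i:=\big((1-2^{-i})t/2,t\big)\times B_{\rho+2^{-i}(\rho'-\rho)},
$$
and let $Y_i$ be the quantity $Y$ for $w=(u-k_i)_+$ on $Q_i$, with $r=1$. Then $Y_i\le Y_0\le C$ and $r_*=1+1/a$. From \eqref{en} with $\phi(u)=(u-k_{i+1})_+$ and a cut-off in time, and from \eqref{GN},
\begin{align*}
Y_{i+1}&\le C^{i+1}\iint_{Q_i}\Big(\frac{(u-k_{i+1})_+}{t}+\mathbf 1_{\{u>k_{i+1}\}}\Big)\\
&\le\frac{C^{i+1}}{tk^{1/a}}\iint_{Q_i}(u-k_i)_+^{r_*}\le\frac{C^{i+1}}{tk^{1/a}}\,Y_i^{1+q/N}.
\end{align*}
Hence $Y_i\to0$ when $k$ is a large multiple of $t^{-a}$. This proves the first two bounds in \eqref{loc} for every $\rho<R$.

Now let $r:=2q/p\in(1,2)$ and $w:=1+u$. These two bounds give $\int_{B_{\rho'}}w(t)^r\le Ct^{-a(r-1)}$. By H\"older's inequality and \eqref{en} with $\phi(u)=w^r$,
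$$
\int_{t/2}^t\int_{B_\rho}|\nabla u|^q\le\Big(\int_{t/2}^t\int_{B_\rho}w^{r-2}|\nabla u|^p\Big)^{\frac qp}\Big(\int_{t/2}^t\int_{B_\rho}w^r\Big)^{1-\frac qp}\le Ct^{1-\frac qp-a(r-1)} .
$$
The last exponent is $\theta$, and summing over dyadic intervals completes the proof of \eqref{loc}. Since $|\nabla u|^{p-1}\le1+|\nabla u|^q$, the equation then yields \eqref{att}.
\end{proof}

A bound on one ball controls the solution everywhere.

\begin{lemma}\label{le:growth}
Given $\rho>0$, there is $A_0$ such that a solution with $u\le M$ in $[t_0,t_1]\times\overline{B_\rho}$, $t_0>0$, satisfies
$$
u(t,x)\le M+A(t)|x|^{q'},\qquad A(t):=A_0\big(1+(t-t_0)^{-1/(q-1)}\big),
$$
in $(t_0,t_1]\times\real^N$.
\end{lemma}

\begin{proof}
For $\rho<r=|x|<R$ let $w:=M+w_1+w_2$, with $w_1:=A(t)r^{q'}$ and $w_2:=A_0(R-r)^{-\gamma}$. Given $\e>0$, for $A_0$ large, independently of $R$, we have
$$
\partial_r^2w_i\le\e(\partial_rw_i)^{1+\sigma}\quad(i=1,2),\qquad \frac1r\le\e(\partial_rw_1)^\sigma,\qquad |\partial_tw|\le\e(\partial_rw_1)^q,
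$$
where \eqref{ident} is used for $w_2$. Thus $\Delta_pw-\partial_tw\le C\e|\nabla w|^q$, and $w$ is a supersolution for $\e$ small. It is infinite at $t=t_0$ and at $r=R$, so $u\le w$. We let $R\to\infty$.
\end{proof}

In the opposite direction, a large initial mass produces a lower bound of very singular size.

\begin{lemma}\label{le:low}
There are $c_0,\delta_0\in(0,1)$ with the following property. If $u$ is a solution and $\nu_u(B_\rho(x))>\rho^{N-\gamma}$ for some $\rho\le\delta_0t^\beta$, then $u(t,x)\ge c_0t^{-\alpha}$.
\end{lemma}

\begin{proof}
By translation and \eqref{scale} we may take $x=0$ and $\rho=1$. For small $s>0$ there is $z_0\in C_c(B_1)$ with $0\le z_0\le u(s)$ and $\int z_0=1$. The solution $z$ to \eqref{eq} starting from $z_0$ has compact support, so $z(t)\le u(s+t)$. By \eqref{att}, $\int_{B_2}z(t_1)\ge1/2$ for some $t_1>0$. By \eqref{loc} and Lemma~\ref{le:comp}, $z(t_1)\ge c$ in a ball $B_c(x_1)$ with $|x_1|\le2$. Here $t_1$ and $c$ depend only on $N,p,q$.

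Consider the Barenblatt profile
$$
f(r):=\Big(b-\frac{p-2}{p}\beta^{1/(p-1)}r^{p/(p-1)}\Big)_+^{(p-1)/(p-2)},
$$
for which $|f'|^{p-2}f'=-\beta rf$. The function $w(t,x):=t^{-\alpha}f(|x|t^{-\beta})$ satisfies
$$
\partial_tw-\Delta_pw+|\nabla w|^q=t^{-\alpha-1}\big[(\beta rf)^{q/(p-1)}-(\alpha-N\beta)f\big].
$$
As $q>p-1$ and $\alpha>N\beta$, we can fix $b>0$ so small that $w$ is a subsolution and $w(1)\le c\mathbf 1_{B_c}$. Then $u(s+t_1+t,0)\ge w(1+t,x_1)\ge f(0)(1+t)^{-\alpha}/2$ for all $t$ larger than a constant. It remains to let $s\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}(a)]
Suppose $\cS=\real^N$. Then $u(s)\ge c_0s^{-\alpha}$ for every $s>0$. Comparing with the subsolution $c_0s^{-\alpha}-\e\langle x\rangle-C\e^{p-1}(t-s)$ and letting $\e\to0$, we get $u(1,0)\ge c_0s^{-\alpha}$ for all $s<1$, which is absurd.
\end{proof}

\begin{lemma}\label{le:cont}
Let $v$ be a solution and $K>0$. The map $\lambda\mapsto\min\{t^\alpha v_\lambda,K\}$ is continuous from $[1,\infty)$ to $L^\infty(Q_\infty)$.
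\end{lemma}

\begin{proof}
Choose $h\in(0,1/2)$ with $c_0h^{-\alpha}>K$ and let $\rho:=\delta_0h^\beta$. If $v(1,0)\le K$, Lemma~\ref{le:low} applied to $v(1-h+\cdot)$ gives $\int_{B_\rho}v(1-h)\le\rho^{N-\gamma}$. By Lemmas~\ref{le:loc} and~\ref{le:comp}, $v$ then has a modulus of continuity at $(1,0)$ which depends only on $K$. By translation and \eqref{scale}, $\min\{t^\alpha v(t,x),K\}$ is therefore a uniformly continuous function of $\log t$, uniformly in $x$. The claim follows from the identity
\begin{equation}\label{Vl}
t^\alpha v_\lambda(t,x)=\lambda^{p\beta}\,s^\alpha v(s,x),\qquad s=\lambda^{p-2}t,
\end{equation}
which is a consequence of \eqref{ident}.
\end{proof}

\subsection{Behavior on the regular set}\label{sec:reg}

The measure $\mu$ is only attained weakly, whereas we need the positive part of a difference to vanish strongly at $t=0$. The classical uniqueness results for \eqref{pure} concern data attained in $L^1_{loc}$ \cite{DH89} or Dirac masses \cite{KV88}, and do not give this. We obtain it by a blow-up at a typical point of the measure, in the spirit of Vasseur's proof of strong traces for conservation laws \cite{Va01}. The notation \eqref{vl} is used for arbitrary functions.

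\begin{proposition}\label{pr:strong}
Let $O$ be a ball. For $i=1,2$ let $w_i\ge0$ be continuous in $(0,1)\times O$, with $\nabla w_i\in L^p_{loc}$, and assume that $f_i:=\partial_tw_i-\Delta_pw_i$ and $|\nabla w_i|^{p-1}$ belong to $L^1((0,1)\times O)$. Suppose that $w_i(t)$ converges weakly to a Radon measure $\mu_i$ as $t\to0$, with $\mu_1\le\mu_2$. Then, for every $\lambda>1$,
$$
\big(w_1-(w_2)_\lambda\big)_+(t)\longrightarrow0\quad\hbox{in }L^1_{loc}(O)\hbox{ as }t\to0 .
$$
\end{proposition}

We use the following estimates of DiBenedetto and Herrero \cite{DH89}, see also \cite[Chapter~XI]{DiB}. Let $\kappa:=N(p-2)+p$ and let $z$ solve \eqref{pure} with initial condition $0\le z_0\in C_c(\real^N)$. If $\int_{B_R(x_0)}z_0\le AR^{\kappa/(p-2)}$ for all $R\ge\rho$, then for $0<t<cA^{2-p}$
\begin{equation}\label{DH}
\begin{split}
\sup_{B_\rho(x_0)}z(t)&\le Ct^{-N/\kappa}\rho^{p/(p-2)}A^{p/\kappa},\\
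\int_0^t\int_{B_\rho(x_0)}|\nabla z|^{p-1}&\le Ct^{1/\kappa}\rho^{1+\kappa/(p-2)}A^{1+(p-2)/\kappa},
\end{split}
\end{equation}
with $c$ and $C$ depending only on $N$ and $p$. These estimates are invariant under the scalings of \eqref{pure}.

\begin{proof}
\step{Step 1. Reduction to the diffusion equation.} Let $\chi\in C_c(O)$, $0\le\chi\le1$, be equal to $1$ in a smaller ball $O'$. Let $z_i^s$ solve \eqref{pure} with initial condition $\chi w_i(s)$. By \eqref{DH} and Lemma~\ref{le:comp}, along a sequence $s\to0$ the functions $z_1^s$ and $z_2^s$ converge to solutions $z$ and $Z$ to \eqref{pure} in $Q_\infty$. Their initial traces are $\chi\mu_1$ and $\mu:=\chi\mu_2$, and they satisfy \eqref{DH} with these measures in place of $z_0$. For $0\le\varphi\in C_c^1(O')$ and small $t$, Kato's inequality gives
$$
\int|w_i(s+t)-z_i^s(t)|\varphi\le C_\varphi\int_0^{s+t}\int_O\big(|f_i|+|\nabla w_i|^{p-1}\big)+C_\varphi t^{1/\kappa}.
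$$
Hence $w_1-z$ and $w_2-Z$ tend to $0$ in $L^1_{loc}(O')$ as $t\to0$. It suffices to prove the same for $(z-Z_\lambda)_+$.

\step{Step 2. Blow-up.} Let $\ell:=\sqrt\lambda$, $W_1:=(z-Z_\lambda)_+$, and $W_2:=(Z_\ell-z)_+$. Since $Z_\lambda$ and $Z_\ell$ solve \eqref{pure}, Kato's inequality reads
$$
\partial_tW_i-\operatorname{div}F_i=-D_i ,
$$
where $D_i\ge0$ is a Radon measure in $Q_\infty$, $F_1:=\mathbf 1_{\{W_1>0\}}(\cA(\nabla z)-\cA(\nabla Z_\lambda))$, and $F_2$ is defined likewise. By \eqref{DH}, $F_i$ is locally integrable up to $t=0$. Thus $D:=D_1+D_2$ is finite on bounded sets and $W_i$ has an initial trace. This trace is of the form $h_i\mu$, with $0\le h_1\le1$ and $\ell-1\le h_2\le\ell$, and for $\varphi\in C_c^1(\real^N)$
\begin{equation}\label{bal}
\int W_i(t)\varphi+\int_0^t\int F_i\cdot\nabla\varphi+\int_{(0,t)\times\real^N}\varphi\,dD_i=\int\varphi h_i\,d\mu .
\end{equation}

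Assume for contradiction that $h_1\mu\ne0$. The measures $D((0,s)\times\cdot)$ decrease to $0$ as $s\to0$, and so do their derivatives with respect to $\mu$, $\mu$-almost everywhere. By the differentiation theorem for Radon measures, there is thus a Lebesgue point $x_0$ of $h_1$ with respect to $\mu$ such that $h_1(x_0)>0$ and
\begin{equation}\label{typ}
\lim_{\rho\to0}\frac{\mu(B_\rho(x_0))}{\rho^{N+1}}=\infty,\qquad \lim_{s\to0}\limsup_{\rho\to0}\frac{D((0,s)\times B_\rho(x_0))}{\mu(B_\rho(x_0))}=0 .
\end{equation}
Choose $\rho_n\ge1/n$ at which the first ratio is at least half of its supremum over $[1/n,\infty)$. Then $\rho_n\to0$. Set $H_n:=\rho_n^{-N}\mu(B_{\rho_n}(x_0))$ and $t_n:=\rho_n^pH_n^{2-p}$. For large $n$ we have $H_n\ge\rho_n$, so that $t_n\to0$.

Replace $z$ by $H_n^{-1}z(t_nt,x_0+\rho_nx)$, and similarly for $Z$. The measure $\mu$ is transformed into a measure $\mu^n$ with $\mu^n(B_1)=1$ and $\mu^n(B_R)\le2R^{N+1}$ for $R\ge1$. As $N+1<\kappa/(p-2)$, the estimates \eqref{DH} hold uniformly in $n$ on every bounded subset of $Q_\infty$. Along a subsequence, $\mu^n$ converges weakly to some $\mu^\infty\ne0$, and the rescaled solutions converge as in Lemma~\ref{le:comp}. By \eqref{typ}, the rescaled measures $D$ tend to $0$ on bounded sets.

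We keep the notation $z,Z,W_i,F_i$ for the limits. Passing to the limit in \eqref{bal}, we find that $\partial_tW_i=\operatorname{div}F_i$, and that the initial traces of $W_1$ and $W_2$ are at least $h_1(x_0)\mu^\infty$ and $(\ell-1)\mu^\infty$, respectively.

\step{Step 3. The contradiction.} We use Moser's test function $\varphi^2/(W_i+\e)$. By \eqref{mono} and Young's inequality,
$$
\frac{d}{dt}\int\varphi^2\log\Big(1+\frac{W_i}\e\Big)\ge-C\int\big(|\nabla z|+|\nabla Z_\ell|+|\nabla Z_\lambda|\big)^{p-2}|\nabla\varphi|^2 .
$$
Letting $\e\to0$, we see that if $W_i$ vanishes in a ball at some time, then it vanishes there at all earlier times. Fix $x_1$ in the support of $\mu^\infty$. By Step~2, neither $W_1(t)$ nor $W_2(t)$ can vanish in a neighborhood of $x_1$. Therefore
$$
Z_\lambda(t,x_1)\le z(t,x_1)\le Z_\ell(t,x_1),\qquad t>0,
$$
whence $\ell Z(\ell^{p-2}t,x_1)\le Z(t,x_1)$. So $t^{1/(p-2)}Z(t,x_1)$ is bounded along a sequence $t\to\infty$. But $Z\not\equiv0$ eventually lies above a translate of a Barenblatt solution, and thus $Z(t,x_1)\ge ct^{-N/\kappa}$ for large $t$. This is a contradiction, since $N/\kappa<1/(p-2)$.
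\end{proof}

\subsection{Slow propagation of a small excess}\label{sec:fsp}

The difference of two solutions spreads instantaneously where their gradients do not vanish. A gap between the absorption coefficients prevents this.

\begin{lemma}\label{le:fsp}
Given $\e\in(0,1/2)$ and $\rho,M>0$, there is $\eta>0$ with the following property. Let $w$ and $v$ be continuous in $(0,1]\times B_\rho$, with gradients in $L^p_{loc}$, and satisfy weakly
$$
\partial_tw-\Delta_pw+(1-\e)|\nabla w|^q\le0\le\partial_tv-\Delta_pv+(1-2\e)|\nabla v|^q .
$$
Assume that $W:=(w-v)_+$ satisfies
$$
W\le\min\{Mt^{-a},\eta t^{-\alpha}\},\qquad \int_{B_\rho}W(t)\le M,\qquad \limsup_{t\to0}\,t^{-\theta}\int_{B_\rho}W(t)<\infty .
$$
Then $W=0$ in $(0,1]\times B_{\rho/2}$.
\end{lemma}

\begin{proof}
Let $j:=q/(q-p+2)\in(1,q)$. Since $p-q<1$ and $p-2<2q-p$, we have $\alpha(j-1)<1$. Fix $r>1$ with $\alpha(r-1)<\theta$ and $\alpha(r+j-2)<1$. The assumptions give
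\begin{equation}\label{start}
\lim_{t\to0}\int_{B_\rho}W(t)^r=0,\qquad \int_0^1\int_{B_\rho}W^{r+j-1}\le C\eta^{r+j-2}.
\end{equation}
Put $G:=|\nabla w|+|\nabla v|$. On $\{W>0\}$,
$$
(1-2\e)|\nabla v|^q-(1-\e)|\nabla w|^q\le C|\nabla W|^q-cG^q .
$$
We test with $W^{r-1}\zeta^{2j}$, where $0\le\zeta\in C_c^1(B_\rho)$, approximating $W^{r-1}$ by $(W+\delta)^{r-1}-\delta^{r-1}$. By \eqref{mono},
\begin{align*}
\frac1r\frac{d}{dt}\int W^r\zeta^{2j}&+c\int\big(W^{r-2}G^{p-2}|\nabla W|^2+W^{r-1}G^q\big)\zeta^{2j}\\
&\le C\int W^{r-1}|\nabla W|^q\zeta^{2j}+C\int W^{r-1}G^{p-2}|\nabla W|\,\zeta^{2j-1}|\nabla\zeta| .
\end{align*}
For any $\delta>0$, Young's inequality gives
\begin{align*}
W^{r-1}|\nabla W|^q&\le\delta W^{r-2}|\nabla W|^p+C_\delta W^{r+1/\alpha},\\
W^{r-1}|\nabla W|\,\zeta^{2j-1}|\nabla\zeta|&\le\delta W^{r-2}|\nabla W|^2\zeta^{2j}+C_\delta W^r\zeta^{2j-2}|\nabla\zeta|^2,\\
W^rG^{p-2}\zeta^{2j-2}|\nabla\zeta|^2&\le\delta W^{r-1}G^q\zeta^{2j}+C_\delta W^{r+j-1}|\nabla\zeta|^{2j}.
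\end{align*}
Since $|\nabla W|\le G$, we arrive at
$$
\frac{d}{dt}\int W^r\zeta^{2j}+c\int W^{r-1}|\nabla W|^q\zeta^{2j}\le Ct^{-a/\alpha}\int W^r\zeta^{2j}+C\int W^{r+j-1}|\nabla\zeta|^{2j},
$$
and $t^{-a/\alpha}$ is integrable on $(0,1)$.

Let $Q_i:=(0,1)\times B_{(1+2^{-i})\rho/2}$, and let $Y_i$ be the quantity $Y$ for $W$ on $Q_i$. Gronwall's lemma and \eqref{start} yield
$$
Y_{i+1}\le C^{i+1}\iint_{Q_i}W^{r+j-1},\qquad Y_1\le C\eta^{r+j-2}.
$$
As $r<r+j-1<r_*$, we can interpolate between $\iint_{Q_i}W^r\le Y_i$ and \eqref{GN}. This gives $Y_{i+1}\le C^{i+1}Y_i^{1+d}$ for $i\ge1$, with some $d>0$. Hence $Y_i\to0$ if $\eta$ is small.
\end{proof}

\subsection{Comparison up to a constant factor}\label{sec:rough}

In this section and the next, $u$ and $v$ are solutions with $\nu_u\le\nu_v$, and $\lambda\ge1$. With $\tau=\log t$ we set
$$
U(\tau,x):=t^\alpha u(t,t^\beta x),\qquad V_\lambda(\tau,x):=t^\alpha v_\lambda(t,t^\beta x).
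$$
These functions are viscosity solutions in $\real\times\real^N$ to
\begin{equation}\label{ss}
\partial_\tau V=\Delta_pV-\vartheta|\nabla V|^q+\alpha V+\beta x\cdot\nabla V,
\end{equation}
with $\vartheta=1$ for $U$ and $\vartheta=\lambda^{-\sigma}$ for $V_\lambda$. By applying the same translation and the same scaling \eqref{scale} to $u$ and $v$, any point $(\tau,y)$ can be moved to $(0,0)$.

If $V_\lambda(0,0)<c_0\lambda^{p\beta}$, then \eqref{Vl} and Lemma~\ref{le:low} imply
\begin{equation}\label{mass}
\nu_u(B_\rho)\le\nu_v(B_\rho)\le\rho^{N-\gamma}\qquad\hbox{for }\rho\le\delta_0\lambda^{(p-2)\beta}.
\end{equation}
Taking $\rho=\delta_0$, we deduce from Lemmas~\ref{le:loc} and~\ref{le:growth} that, with $C_0=C_0(N,p,q)$,
\begin{equation}\label{tail}
V_\lambda(\tau,y)<c_0\quad\Longrightarrow\quad U(\tau,x)\le C_0\big(1+|x-y|^{q'}\big)\ \hbox{ for all }x .
\end{equation}

As $U$ may be unbounded, we truncate it. Fix a concave function $g\in C^2(\real)$ such that $g(s)=s$ for $s\le1$ and $g'(s)$ is a positive multiple of $s^{-1/(p-q)}$ for $s\ge2$. Then $g_\infty:=\sup g<\infty$ and
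\begin{equation}\label{g}
0<g'\le1,\qquad g(s)-sg'(s)\ge1-g'(s),\qquad |g''|\le C(g')^{1+p-q}.
\end{equation}

\begin{lemma}\label{le:doub}
Let $b\ge0$, $k\ge1$, $L>0$, and $\Psi(s):=b+Lg(s/(kL))$. Let $0\le P\in C^2(\real^N)$ tend to infinity at infinity. Define
\begin{equation}\label{F}
\cF(\tau,x,y):=\Psi(U(\tau,x))-\max\{V_\lambda(\tau,y),c_0/2\}-P(x-y)
\end{equation}
and $\cM:=\sup\cF$. Assume that the supremum of $\cF$ over $\{V_\lambda(\tau,y)<c_0\}$ is less than $\cM$. Then there is a sequence of points $(\tau,x,y)$ along which $\cF\to\cM$ and
\begin{equation}\label{doub}
\begin{split}
\alpha b+\alpha L\Big(1-\frac km\Big)&+(m^{q-1}-\lambda^{-\sigma})|\xi|^q\le\alpha\cM+\alpha P(z)+\beta z\cdot\xi\\
&+C(m^{p-2}-1)|\xi|^{p-2}\|D^2P(z)\|+\frac{C}{k^\sigma L}\,m^{q-1}|\xi|^p+o(1).
\end{split}
\end{equation}
Here $z:=x-y$, $\xi:=\nabla P(z)$, $m:=1/\Psi'(U(\tau,x))\ge k$, and $C$ depends only on $N,p,q$.
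\end{lemma}

\begin{proof}
For $\delta>0$ let $(\tau,x,y)$ be a maximum point of $\cF-\delta(\langle\tau\rangle+\log\langle y\rangle)$. As $\delta\to0$ we have $\cF\to\cM$ at these points. Hence $z$ stays bounded, and $V_\lambda(\tau,y)\ge c_0$ for small $\delta$.

We apply the parabolic theorem on sums \cite[Theorem~8.3]{CIL92} to $\Psi(U)$ and $V_\lambda+\delta(\langle\tau\rangle+\log\langle y\rangle)$. It provides a limiting superjet $(\omega,\xi,X)$ of the first function at $(\tau,x)$ and a limiting subjet $(\omega,\xi,Y)$ of the second one at $(\tau,y)$. The matrices stay bounded as $\delta\to0$ and satisfy
$$
X\le Y,\qquad X\le4\|D^2P(z)\|\,I .
$$
Write $E(\xi,X):=|\xi|^{p-2}\operatorname{tr}X+(p-2)|\xi|^{p-4}X\xi\cdot\xi$, which is continuous, and nondecreasing in $X$. From \eqref{ss},
\begin{align*}
\omega&\le m^{p-2}E(\xi,X)+(p-1)|\Psi''(U)|m^p|\xi|^p-m^{q-1}|\xi|^q+\alpha U\Psi'(U)+\beta x\cdot\xi,\\
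\omega&\ge E(\xi,Y)-\lambda^{-\sigma}|\xi|^q+\alpha V_\lambda+\beta y\cdot\xi-o(1).
\end{align*}
The error $o(1)$ occurs only in the second line, so it is not multiplied by $m$. Since $m\ge1$,
$$
m^{p-2}E(\xi,X)-E(\xi,Y)\le(m^{p-2}-1)E(\xi,X)\le C(m^{p-2}-1)|\xi|^{p-2}\|D^2P(z)\| .
$$
Moreover $V_\lambda=\Psi(U)-P(z)-\cM+o(1)$, and \eqref{g} gives
$$
\Psi(U)-U\Psi'(U)\ge b+L\Big(1-\frac km\Big),\qquad |\Psi''(U)|m^p\le\frac{Cm^{q-1}}{k^\sigma L}.
$$
Subtracting the two inequalities for $\omega$ yields \eqref{doub}.
\end{proof}

Fix $n>\max\{2,\,q',\,1+(q-1)/\sigma\}$.

\begin{proposition}\label{pr:rough}
There is $k_0=k_0(N,p,q)$ such that, for all $\lambda\ge1$ and all $(\tau,x,y)$,
$$
U(\tau,x)\le k_0\big(1+V_\lambda(\tau,y)+|x-y|^n\big).
$$
\end{proposition}

\begin{proof}
In \eqref{F} take $P(z)=|z|^n$, $b=c_0/8$, and $k$ large, with $k\ge16C_0/c_0$. Since $\Psi(s)\le b+s/k$, \eqref{tail} shows that $\cF\le-c_0/4$ where $V_\lambda(\tau,y)<c_0$. The supremum $\cM$ is a Lipschitz function of $L$, and it is negative for $L=L_0:=c_0/(4g_\infty)$.

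Assume that $\cM=0$ for some $L>L_0$, and apply Lemma~\ref{le:doub}. Along the sequence we eventually have $|z|^n\le g_\infty L$, hence $|\xi|^{p-q}\le CL$. So the term containing $|\xi|^p$ in \eqref{doub} is at most $Ck^{-\sigma}m^{q-1}|\xi|^q$. Put $\Xi:=m^{1/q'}|\xi|$ and $d:=p-1-1/(n-1)$. For large $k$, \eqref{doub} becomes
$$
\frac{\alpha c_0}8+\frac{\Xi^q}2\le Cm^{-n'/q'}\,\Xi^{n'}+Cm^{p-2-d/q'}\,\Xi^d+o(1),
$$
where $n'=n/(n-1)$ and $C$ is independent of $k$, $L$, and $\lambda$. By the choice of $n$, both $n'$ and $d$ lie in $(0,q)$, and
$$
p-2-\frac d{q'}=\frac1q\Big(\frac{q-1}{n-1}-\sigma\Big)<0 .
$$
As $m\ge k$, this is impossible when $k=k_0$ is large enough. Thus $\cM<0$ for all $L\ge L_0$, and we let $L\to\infty$.
\end{proof}

\subsection{The gap property. Uniqueness}\label{sec:uniq}

Fix $\lambda_1>1$ and set $\e:=(1-\lambda_1^{-\sigma})/4$. From now on $P(z):=\Lambda|z|^{q'}$, with $\Lambda$ so large that, for all $z,\zeta\in\real^N$,
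\begin{gather}
z\cdot\zeta\le P(z)+\e|\zeta|^q,\qquad \alpha P(z)+\beta z\cdot\nabla P(z)\le\e|\nabla P(z)|^q,\label{P1}\\
C_0\big(1+|z|^{q'}\big)\le P(z)\quad\hbox{if }|z|\ge\delta_0/4 .\label{P2}
\end{gather}
For $L\ge1$ we measure the excess of $u$ over $v_\lambda$ by
$$
\cM_\lambda:=\sup_{\tau,x,y}\Big\{Lg\Big(\frac{U(\tau,x)}L\Big)-V_\lambda(\tau,y)-P(x-y)\Big\}.
$$
This number is unchanged when $u$ and $v$ are translated or rescaled by \eqref{scale}.

\begin{proposition}[Gap property]\label{pr:gap}
There are $L_1\ge1$ and $\eta>0$, depending only on $N,p,q$, and $\lambda_1$, such that $\cM_\lambda\notin(0,\eta]$ whenever $L\ge L_1$ and $\lambda\ge\lambda_1$.
\end{proposition}

\begin{proof}
Assume that $0<\cM_\lambda\le\eta$. The constants $c$ and $C$ below do not depend on $L$, $\lambda$, or $\eta$.

\step{Step 1. The region where $V_\lambda$ is small.} We claim that
\begin{equation}\label{claim}
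V_\lambda(\tau,y)<c_0\quad\Longrightarrow\quad U(\tau,y+z)\le V_\lambda(\tau,y)+P(z)\ \hbox{ for all }z .
\end{equation}
For $|z|\ge\delta_0/4$ this follows from \eqref{tail} and \eqref{P2}. Let $|z|<\delta_0/4$ and normalize $(\tau,y)=(0,0)$. By \eqref{mass}, both $u$ and $v$ satisfy \eqref{loc} in $B_{3\delta_0/4}$ for $t\le1$. We view $u$ in a moving frame and set
$$
w_1(t,x):=u(t,x+tz),\qquad w:=w_1-tP(z).
$$
By \eqref{P1} and $\lambda^{-\sigma}\le1-2\e$, the pair $(w,v_\lambda)$ satisfies the differential inequalities of Lemma~\ref{le:fsp}. Let us check the assumptions on $W:=(w-v_\lambda)_+$ in $(0,1]\times B_{\delta_0/4}$.

The bounds $W\le Ct^{-a}$ and $\int W(t)\le C$ follow from $W\le w_1$. Next, $t^\alpha w_1\le C\le L$ if $L_1$ is large, so the truncation in $\cM_\lambda$ is inactive. Since $t^{-\alpha}P(t^{1-\beta}z)=tP(z)$ by \eqref{ident}, the inequality $\cM_\lambda\le\eta$ gives $W\le\eta t^{-\alpha}$.

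Finally, Proposition~\ref{pr:strong} applies to $w_1$ and $w_2=v$ in $B_{\delta_0/2}$. We may therefore integrate Kato's inequality from $t=0$ and obtain
$$
\int_{B_{\delta_0/4}}(w_1-v_\lambda)_+(t)\le C\int_0^t\int_{B_{\delta_0/2}}\big(1+|\nabla w_1|^q+|\nabla v_\lambda|^q\big)=O(t^\theta)
$$
as $t\to0$. The last constant depends on $\lambda$, which Lemma~\ref{le:fsp} allows. For small $\eta$ that lemma gives $W(1,0)=0$, which is \eqref{claim}.

\step{Step 2. A contact point.} For $h\in[0,1/2]$ let $\cF_h$ be the function \eqref{F} with
$$
\Psi(s)=\frac{hc_0}4+(1-h)Lg\Big(\frac sL\Big).
$$
This corresponds to the parameters $hc_0/4$, $1/(1-h)$, and $(1-h)L$ in Lemma~\ref{le:doub}. We have
$$
\cF_h\le(1-h)\cF_0-\frac{hc_0}4 .
$$
By \eqref{claim}, $\cF_0\le0$ where $V_\lambda(\tau,y)<c_0$, and $\sup\cF_0=\cM_\lambda\in(0,\eta]$. Assuming $\eta\le c_0/8$, we find $h\in(0,4\eta/c_0]$ such that $\sup\cF_h=0$. For this $h$ we have $\cF_h\le-hc_0/4$ where $V_\lambda(\tau,y)<c_0$.

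Since $P$ need not be $C^2$, we replace it by $P_\delta(z):=\Lambda(|z|^2+\delta^2)^{q'/2}\ge P(z)$. The corresponding supremum tends to $0$ as $\delta\to0$, so Lemma~\ref{le:doub} applies for small $\delta$. Note that
$$
|\nabla P_\delta(z)|^{p-2}\|D^2P_\delta(z)\|\le C(|z|^2+\delta^2)^{(p-q)/(2(q-1))}.
$$
At the points given by that lemma, $z$ and $V_\lambda(\tau,y)$ are bounded, and so is $U(\tau,x)$ by Proposition~\ref{pr:rough}. We can thus pass to the limit along a subsequence, and then let $\delta\to0$. We obtain a limit $s$ of the values of $U$ and a vector $z$ with
\begin{equation}\label{sz}
P(z)\le g_\infty L,\qquad s\le k_0\big(2+g_\infty L+|z|^n\big).
\end{equation}
Set $\xi:=\nabla P(z)$ and $1/m:=(1-h)g'(s/L)$. Using \eqref{P1} and $m^{q-1}-\lambda^{-\sigma}\ge4\e m^{q-1}$ in \eqref{doub}, we get
\begin{align*}
\frac{\alpha c_0h}4+\frac{\alpha L}2\big(1-g'(s/L)\big)&+3\e m^{q-1}|\xi|^q\\
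&\le C(m^{p-2}-1)|\xi|^{p-q}+\frac CLm^{q-1}|\xi|^p .
\end{align*}

\step{Step 3. The contradiction.} By \eqref{sz}, $|\xi|^q\le CL$. Since $p-q<q$, the last term above is at most $\e m^{q-1}|\xi|^q$ if $L_1$ is large. Hence
\begin{equation}\label{key}
\frac{\alpha c_0h}4+\frac{\alpha L}2\big(1-g'(s/L)\big)+2\e m^{q-1}|\xi|^q\le C(m^{p-2}-1)|\xi|^{p-q}.
\end{equation}
As $m\ge1$ and $q-1>p-2$, this forces $|\xi|\le C$, and so $|z|\le C$. Then $s\le CL$ by \eqref{sz}, whence $m\le C$ and
$$
m^{p-2}-1\le C\Big(1-\frac1m\Big)\le Ch+C\big(1-g'(s/L)\big).
$$
Increasing $L_1$ once more, we reduce \eqref{key} to
$$
\frac{\alpha c_0h}4+2\e|\xi|^q\le Ch|\xi|^{p-q}.
$$
Since $h>0$, the first term gives $|\xi|\ge c$, and the second one then gives $h\ge c$. This contradicts $h\le4\eta/c_0$ when $\eta$ is small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}(b)]
Fix $L\ge L_1$. Only points with $V_\lambda(\tau,y)\le g_\infty L$ and $P(x-y)\le g_\infty L$ contribute to $(\cM_\lambda)_+$. By Lemma~\ref{le:cont}, the function $\lambda\mapsto(\cM_\lambda)_+$ is therefore continuous.

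It also tends to $0$ as $\lambda\to\infty$. Indeed, consider such a point, normalized by $(\tau,y)=(0,0)$. For large $\lambda$, \eqref{mass} holds with $\rho=\delta_0\lambda^{(p-2)\beta}$, and $|x|<\rho/2$. Lemma~\ref{le:loc}, applied to $u^\rho$ at time $\rho^{-1/\beta}$, gives $U(0,x)\le C\rho^{(a-\alpha)/\beta}$, and this bound tends to $0$.

By Proposition~\ref{pr:gap}, this continuous function takes no value in $(0,\eta]$ on $[\lambda_1,\infty)$. Hence $\cM_{\lambda_1}\le0$. Taking $x=y$ and letting $L\to\infty$, we obtain $u\le v_{\lambda_1}$. Finally we let $\lambda_1\to1$.
\end{proof}

\subsection{Existence, stability, and self-similarity}\label{sec:ex}

\begin{proof}[Proof of Theorem~\ref{th:main}(c) and (d)]
Let $u_n$ be solutions whose traces converge to a proper trace $\nu=(\cS,\mu)$. Lemma~\ref{le:loc}, used in one ball away from $\cS$, and Lemma~\ref{le:growth} show that $(u_n)$ is locally bounded in $Q_\infty$. By Lemma~\ref{le:comp}, a subsequence converges to a solution $u$.

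By \eqref{att}, $u(t)$ converges weakly to $\mu$ in $\real^N\setminus\cS$ as $t\to0$. If $x\in\cS$, then \eqref{conv} and Lemma~\ref{le:low} give $u(t,x)\ge c_0t^{-\alpha}$ for all $t>0$. Since $a<\alpha$, \eqref{loc} shows that $x$ belongs to the singular set of $u$. Thus $\nu_u=\nu$. By (b), $u$ is the only solution with this trace, and the whole sequence converges.

This proves the ``if'' part of (d). It also proves (c), because every trace is a limit of functions in $C_c(\real^N)$. Indeed, it suffices to mollify $\mu|_{K_n}+n\sum_{i\le n}\delta_{x_i}$ at scale $1/n$, where the compact sets $K_n$ exhaust $\real^N\setminus\cS$ and $(x_i)$ is dense in $\cS$.

Conversely, let $u_n\to u$ locally uniformly. From any subsequence we can extract one along which $\nu_{u_n}(B)$ has a limit in $[0,\infty]$ for every ball $B$ with rational center and radius. Extracting again, we may assume that $\nu_{u_n}$ converges weakly on the union of the balls with a finite limit. Then $\nu_{u_n}$ converges to a trace $\nu=(\cS,\mu)$. As above, $\cS$ is contained in the singular set of $u$. So $\nu$ is proper, and the first part of the proof gives $\nu=\nu_u$.
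\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
By uniqueness, $u^R=u$ for all $R>0$ if and only if $\nu_u^R=\nu_u$ for all $R>0$. A nonzero invariant trace satisfies $\nu(B_R)=R^{N-\gamma}\nu(B_1)$, which forces $0\in\cS$ because $\gamma>N$. Writing the invariance in polar coordinates gives (a).

For (b), observe that
$$
t^\alpha u(t,t^\beta y)=u^{t^\beta}(1,y),\qquad u^R(t,x)=t^{-\alpha}u^{Rt^\beta}(1,xt^{-\beta}).
$$
So the convergence in (b) is equivalent to the locally uniform convergence of $u^R$ in $Q_\infty$ as $R\to\infty$. The limit is then self-similar, and it is a solution by Lemma~\ref{le:comp}. We conclude by Theorem~\ref{th:main}(c) and (d).
\end{proof}

\appendix
\section{Weak and viscosity solutions to \eqref{eq}}

The functions considered in this paper are continuous and have gradients in $L^p_{loc}$. After Steklov averaging in time, Lipschitz functions of them, multiplied by cut-offs, are admissible test functions. In particular, if $\partial_tw_i-\Delta_pw_i=f_i\in L^1_{loc}$, an approximation of the sign function gives Kato's inequality
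$$
\partial_t(w_1-w_2)_+-\operatorname{div}\big[\mathbf 1_{\{w_1>w_2\}}(\cA(\nabla w_1)-\cA(\nabla w_2))\big]\le|f_1-f_2| .
$$

\begin{lemma}\label{le:comp}
Bounded weak solutions to \eqref{eq} or \eqref{pure} in an open set are locally H\"older continuous, with constants depending only on $N,p,q$, the bound, and the distance to the boundary. A locally bounded sequence of them has a subsequence which converges locally uniformly to a weak solution, with gradients converging in $L^p_{loc}$.
\end{lemma}

\begin{proof}
Since $|\xi|^q\le1+|\xi|^p$, the first assertion is \cite[Chapter~III, Theorem~1.1]{DiB}. It yields a locally uniformly convergent subsequence $(u_n)$. Testing with $u_n\zeta^p$ bounds the gradients in $L^p_{loc}$. Testing the difference of two equations with $(u_n-u_m)\zeta$ and using \eqref{mono}, we get
$$
\iint|\nabla(u_n-u_m)|^p\zeta\le C_\zeta\sup_{\operatorname{supp}\zeta}|u_n-u_m| ,
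$$
and the right-hand side tends to $0$.
\end{proof}

As $p>2$, equation \eqref{eq} is continuous in $(\nabla u,D^2u)$, and viscosity solutions are understood in the usual sense \cite{CIL92}. A continuous weak subsolution $u$ is a viscosity subsolution; see \cite{Si21} for the full equivalence. Indeed, suppose that $\psi$ is smooth, that $u-\psi$ has a strict local maximum equal to $0$, and that $\partial_t\psi-\Delta_p\psi+|\nabla\psi|^q\ge\delta>0$ nearby. For small $\e$, the function $W:=(u-\psi+\e)_+\le\e$ has compact support in that neighborhood, and
$$
c\iint|\nabla W|^p\le\iint\Big(\big||\nabla u|^q-|\nabla\psi|^q\big|-\delta\Big)W\le C_{\delta,\psi}\,\e\iint|\nabla W|^p .
$$
So $W\equiv0$ for small $\e$, which is false at the maximum point. Supersolutions, and equation \eqref{pure}, are treated in the same way. By \cite[Theorem~8.2]{CIL92}, a subsolution and a supersolution which are ordered on the parabolic boundary of a bounded cylinder are therefore ordered inside it.

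Finally, Bartier and Lauren\c{c}ot \cite{BtL08} prove that, for $p>2$, $q>1$, and $0\le u_0\in C_c(\real^N)$, equation \eqref{eq} has a bounded nonnegative solution $u\in C([0,\infty)\times\real^N)$ with $u(0)=u_0$. It is a weak and a viscosity solution, it is Lipschitz continuous in $x$ for $t>0$, and its support is bounded on bounded time intervals.

\end{document}
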